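\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\let\veps=\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of stable blow-up for (IPM)]{A short proof of stable self-similar blow-up for infinite energy solutions of the incompressible porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Collot, Prange and Tan on the asymptotic stability of the steady states $\mu\cos x$, $\mu>0$, of the inviscid Proudman--Johnson equation. We also recover its consequence, the stability of an explicit self-similar blow-up for the incompressible porous medium equation (IPM). The Jacobian of the characteristic flow is given by a known formula. We compare it with a Poisson kernel, and a single pointwise inequality then gives global existence and convergence in $C^1$, with a better rate than in the original statement. The proof uses no linearization, modulation or bootstrap.
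\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Infinite energy solutions of (IPM)}

A density $\rho$ carried by an incompressible fluid through a porous medium obeys
\[
\partial_\tau\rho+u\cdot\nabla\rho=0,\qquad \operatorname{div}u=0,\qquad u+\nabla\Pi=(0,\rho).
\]
Write $\Omega=[-\pi,\pi]$ and $\av f=\frac1{2\pi}\int_\Omega f$, and call $f$ mean-free if $\av f=0$. On the strip $(x,x_2)\in\Omega\times\R$, the fields $u=(\int_{-\pi}^xb,\,-x_2b)$ and $\rho=-x_2(b+G)$ solve (IPM) when $b(\tau,x)$ is a mean-free solution of
\begin{equation}\label{eq-b}
\partial_\tau b+\Big(\int_{-\pi}^x b\Big)\partial_xb-b^2+2\av{b^2}=Gb,\qquad G(\tau)=\int_0^\tau2\av{b^2}\,d\bar\tau .
\end{equation}
This reduction is due to Castro, C\'ordoba, Gancedo and Orive \cite{CCGO}, who also found the blow-up solutions $b=\mu\cos x/\cos(\mu\tau)$.

\subsection{The Proudman--Johnson equation and earlier work}\label{earlier}

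Collot, Prange and Tan \cite{CPT} proved that these solutions are stable for $\mu>0$. They first change the time and the amplitude so as to turn \eqref{eq-b} into the inviscid Proudman--Johnson equation \cite{PJ,CISY}
\begin{equation}\label{eq-a}
\partial_ta+\Big(\int_{-\pi}^xa\Big)\partial_xa=a^2-I,\qquad I(t)=2\av{a^2}.
\end{equation}
The blow-up solutions become the steady states $\mu\cos x$, whose asymptotic stability is the main result of \cite{CPT}. Its proof there combines weighted decay estimates for a linearized operator on a moving interval, modulation along explicit eigenfunctions, a local theory with a continuation criterion, a bootstrap, and a further weighted estimate for the derivative. This Eulerian method was chosen with two-dimensional problems in view.

Equation \eqref{eq-a} can also be integrated along characteristics. The formula we use is that of Sarria and Saxton \cite{SS} and Sarria \cite{S}; see Constantin \cite{C} for an earlier analogue and Kogelbauer \cite{K} for another derivation. The papers \cite{SS,S} are the closest to ours in method. For smooth data with a nondegenerate interior maximum, they approximate the datum by a parabola near that point, and obtain global existence and the limit of $a$ along each fixed characteristic. However, every characteristic but one tends to the boundary, so these limits do not determine the profile in the variable $x$. What we add is a comparison with the flow of the steady state that is uniform over all characteristics and all times.

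\subsection{Stable blow-up for (IPM)}

The first statement contains \cite[Theorem 1.1]{CPT}. For both equations, uniqueness is understood among all solutions that are $C^1$ in time and space.

\begin{thm}\label{Th-IPM}
There are absolute constants $\delta,C,C'>0$ with the following property. Let $\mu>0$, and let $b_0\in C^3(\Omega)$ be mean-free with $\|b_0-\mu\cos\|_{C^3(\Omega)}\le\delta\mu$. Then \eqref{eq-b} has a unique maximal solution with datum $b_0$. It is of class $C^3$ and blows up at a finite time $\tau^*$. For $0\le\tau<\tau^*$,
\begin{equation}\label{b-rate}
\Big\|b(\tau)-\frac{\cos}{\tau^*-\tau}\Big\|_{C^1(\Omega)}
\le C\mu\log\Big(2+\frac1{\mu(\tau^*-\tau)}\Big)
\le \frac{C'\mu^{1/4}}{(\tau^*-\tau)^{3/4}} .
\end{equation}
\end{thm}

\subsection{Stability of the steady states}

The main theorem contains \cite[Theorem 1.3]{CPT}.

\begin{thm}\label{Th-main}
There are absolute constants $\delta,C,C'>0$ with the following property. Let $\mu>0$, and let $a_0\in C^3(\Omega)$ be mean-free with
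\[
\sigma:=\|a_0-\mu\cos\|_{C^3(\Omega)}\le\delta\mu .
\]
Then $a_0$ has a single maximum point $z_*$, and $\mu_*:=-a_0''(z_*)$ satisfies $|\mu_*-\mu|\le C\sigma$. Equation \eqref{eq-a} has a unique global solution with datum $a_0$. It is of class $C^3$, and for all $t\ge0$,
\begin{equation}\label{a-rate}
\|a(t)-\mu_*\cos\|_{C^1(\Omega)}\le C\sigma(1+\mu_*t)e^{-\mu_*t}\le C'\sigma e^{-\mu t/2}.
\end{equation}
\end{thm}

\begin{rmk}\ \\
\emph{- The rates.} The bounds stated in \cite{CPT} are the last ones in \eqref{b-rate} and \eqref{a-rate}, with the factor $\mu^{1/4}$, which is forced by scaling, left implicit. The method of \cite{CPT} also reaches any exponent below $\mu_*$ in \eqref{a-rate}, for $\delta$ small depending on the exponent.

\smallskip
\noindent\emph{- Large data.} Smallness is needed only to locate the maximum and to make the constants uniform; see Remark \ref{rk:large}.

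\smallskip
\noindent\emph{- Scope.} Our argument relies on the exact solvability of \eqref{eq-a} and says nothing about general two-dimensional perturbations. We do not revisit the instability results of \cite{CPT} for data below $C^2$.
\end{rmk}

\subsection{Organization of the article and idea of the proof}

Section \ref{S2} proves the formula along characteristics. It says that the Jacobian of the flow is proportional to $1/(1+\eta(t)g)$, where $g=\max a_0-a_0$. For the steady state this is a Poisson kernel, which concentrates at the maximum point. In Section \ref{S3} we match $a_0$ with a cosine to second order at $z_*$. The relative error between the two kernels is then $O(\sigma|z-z_*|)$, so it is smallest where they concentrate, and Theorem \ref{Th-main} follows by integration. Only $\partial_xa$ has to be estimated, because $a$ is mean-free. Section \ref{S4} deduces Theorem \ref{Th-IPM}. No result from the papers cited above is assumed.

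We write $f\lesssim g$ or $f=O(g)$ when $|f|\le Cg$ for an absolute constant $C$, and $f\asymp g$ when $f\lesssim g\lesssim f$. A dot denotes $d/dt$.

\section{The solution along characteristics}\label{S2}

Given a mean-free $a_0\in C^3(\Omega)$, set
\[
M=\max a_0,\qquad g=M-a_0\ge0,\qquad K(\eta)=\Big\langle\frac1{1+\eta g}\Big\rangle\quad(\eta\ge0).
\]
The next lemma is the formula of \cite{SS,S}, arranged so that it also gives existence and uniqueness.

\begin{lem}\label{Le-formula}
Suppose that $\int_0^\infty K^2=\infty$. Define $\eta=\eta(t)$, $w$ and $X$ by
\[
t=\int_0^{\eta}K^2,\qquad w(t,z)=K(\eta)\big(1+\eta g(z)\big),\qquad X(t,z)=-\pi+\int_{-\pi}^z\frac{d\bar z}{w(t,\bar z)} .
\]
Then $X(t,\cdot)$ is a diffeomorphism of $\Omega$, and $a(t,X)=-\partial_tw/w$ defines the unique solution of \eqref{eq-a} with datum $a_0$. This solution is global, mean-free and of class $C^3$. Moreover,
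\begin{equation}\label{id}
(\partial_xa)(t,X)=\frac{a_0'}{w},\qquad \partial_t^2w=Iw .
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1}. \emph{Existence}. The function $\eta(t)$ is smooth, $w>0$ and $\av{1/w}=1$. Hence $X(t,\cdot)$ is an increasing diffeomorphism of $\Omega$, equal to the identity at $t=0$, and $a$ is well defined and $C^3$. Write $w=p+qg$ with $p=K(\eta)$ and $q=\eta p$. Then $p\dot q-\dot pq=p^2\dot\eta=1$. This gives $\partial_z(-\partial_tw/w)=-g'/w^2$, which is the first identity in \eqref{id}. It also gives $p\ddot q=\ddot pq$, so that $\partial_t^2w=c(t)w$ with $c=\ddot p/p$.

Integrating $\partial_t\partial_zX=a(t,X)\partial_zX$ in $z$ yields $\partial_tX=\int_{-\pi}^Xa$. At $z=\pi$ this says that $a$ is mean-free. Thus $a(0)=a_0$, as these two functions have the same derivative and the same mean. Finally, $\partial_t(-\partial_tw/w)=(\partial_tw/w)^2-c$ reads
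\[
\partial_ta+\Big(\int_{-\pi}^xa\Big)\partial_xa=a^2-c .
\]
Averaging in $x$ and integrating by parts, we find $-\av{a^2}=\av{a^2}-c$, that is, $c=I$.

\medskip
\noindent\textbf{Step 2}. \emph{Uniqueness}. Let $\tilde a$ be a $C^1$ solution on $[0,T)\times\Omega$ with datum $a_0$. Averaging \eqref{eq-a} gives $\frac d{dt}\av{\tilde a}=-\tilde a(t,\pi)\av{\tilde a}$, so $\tilde a$ is mean-free. The flow $\tilde X$ of $\int_{-\pi}^x\tilde a$ therefore fixes $\pm\pi$. The positive function $\tilde w=1/\partial_z\tilde X$ satisfies $\partial_t\tilde w=-\tilde a(t,\tilde X)\tilde w$, and hence, by \eqref{eq-a},
\[
\partial_t^2\tilde w=2\av{\tilde a^2}\,\tilde w,\qquad \tilde w|_{t=0}=1,\qquad\partial_t\tilde w|_{t=0}=g-M .
\]
So $\tilde w=\tilde p+\tilde qg$, where $\tilde p(t)$ and $\tilde q(t)$ solve this linear equation with Cauchy data $(1,-M)$ and $(0,1)$. Evaluating at a zero of $g$ shows that $\tilde p>0$. The Wronskian equals $1$, so $\tilde\eta=\tilde q/\tilde p$ vanishes at $t=0$ and has derivative $\tilde p^{-2}$. The identity $\av{1/\tilde w}=1$ says that $\tilde p=K(\tilde\eta)$. Therefore $\tilde\eta=\eta$, and then $\tilde w=w$, $\tilde X=X$ and $\tilde a=a$.
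\end{proof}

\section{Nonlinear stability}\label{S3}

\begin{proof}[Proof of Theorem \ref{Th-main}]
\textbf{Step 1}. \emph{Normalization of the datum}. Let $\veps=\sigma/\mu\le\delta$. A maximum point $z_*$ of $a_0$ satisfies $\cos z_*\ge1-2\veps$. For small $\delta$ it thus lies in $(-1,1)$, where $a_0''<0$, so it is unique. From $a_0'(z_*)=0$ we get $|z_*|\lesssim\veps$, and $\mu_*/\mu=\cos z_*+O(\veps)=1+O(\veps)$.

Replacing $a$ by $\mu_*^{-1}a(t/\mu_*,x)$, which preserves \eqref{eq-a}, we may assume that $\mu_*=1$. Then $\|a_0-\cos(\cdot-z_*)\|_{C^3}\lesssim\veps$. For $z\in\Omega$ put
\[
y=z-z_*\in[-4,4],\qquad h=1-\cos y\asymp y^2 .
\]
The difference $g-h$ and its first two derivatives vanish at $z_*$, and its third derivative is $O(\veps)$. By Taylor's formula, for small $\delta$,
\begin{equation}\label{taylor}
|g-h|\lesssim\veps|y|^3,\qquad|g'-\sin y|\lesssim\veps y^2,\qquad g\asymp h\asymp y^2 .
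\end{equation}

\medskip
\noindent\textbf{Step 2}. \emph{The flow of the steady state}. For $\eta\ge0$ let $\lambda=\sqrt{1+2\eta}$, and define the Poisson kernel and its primitive
\[
P(y)=\frac{\lambda}{1+\eta h}=\frac{\lambda}{\cos^2(y/2)+\lambda^2\sin^2(y/2)},\qquad Y(y)=\int_0^yP .
\]
For $|y|<\pi$ we have $Y=2\arctan(\lambda\tan(y/2))$. Together with the periodicity of $P$, this gives
\begin{equation}\label{model}
Y(\pm\pi)=\pm\pi,\qquad\av P=1,\qquad\sin Y=P\sin y .
\end{equation}
Since $1+\eta h\asymp1+\lambda^2y^2$ on $[-4,4]$, we also have there
\begin{equation}\label{moments}
y^2P\lesssim\frac1\lambda,\qquad\int_{-4}^4|y|P\,dy\lesssim\frac{\log(1+16\lambda^2)}{\lambda}\lesssim\ell:=\frac{1+\log\lambda}\lambda .
\end{equation}
Note that $\ell$ decreases in $\lambda\ge1$ and that $1/\lambda\le\ell\le1$.

\medskip
\noindent\textbf{Step 3}. \emph{Comparison of the kernels}. Let $Q=\lambda/(1+\eta g)$ and $k=\av Q=\lambda K(\eta)$. By \eqref{taylor} we have $Q\asymp P$, and
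\begin{equation}\label{key}
|Q-P|=\frac{\eta|g-h|}{1+\eta g}\,P\lesssim\veps|y|P .
\end{equation}
With \eqref{model} and \eqref{moments}, this gives
\begin{equation}\label{mass}
\int_\Omega|Q-P|\,dz\lesssim\veps\ell,\qquad k=1+O(\veps\ell),\qquad k\asymp1 .
\end{equation}
Since $d\eta=\lambda\,d\lambda$ and $\int_1^\infty\ell\,d\lambda/\lambda<\infty$, it follows that
\begin{equation}\label{time}
t=\int_0^\eta K^2=\int_1^\lambda k^2\,\frac{d\bar\lambda}{\bar\lambda}=\log\lambda+O(\veps).
\end{equation}
Hence Lemma \ref{Le-formula} applies and gives the unique global solution, with $1/w=Q/k$. Moreover $\ell\lesssim(1+t)e^{-t}$.

\medskip
\noindent\textbf{Step 4}. \emph{End of the proof}. By \eqref{mass},
\[
k\,(X+\pi)=\int_{-\pi}^zQ=Y(y)-Y(-\pi-z_*)+O(\veps\ell).
\]
Between $-\pi$ and $-\pi-z_*$ we have $P\lesssim1/\lambda$ by \eqref{moments}, so $Y(-\pi-z_*)=-\pi+O(\veps/\lambda)$. As $k=1+O(\veps\ell)$ and $|X|\le\pi$, we obtain
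\[
X=Y+O(\veps\ell).
\]
Next, $-k\,(\partial_xa)(t,X)=g'Q$ by \eqref{id}, while \eqref{taylor}--\eqref{key} give
\[
g'Q-\sin Y=(g'-\sin y)\,Q+(Q-P)\sin y=O(\veps y^2P)=O(\veps/\lambda).
\]
Therefore $(\partial_xa)(t,X)=-\sin X+O(\veps\ell)$, uniformly in $z\in\Omega$. The map $X(t,\cdot)$ is onto $\Omega$, and $a(t)-\cos$ is mean-free, so
\begin{equation}\label{final}
\|a(t)-\cos\|_{C^1}\lesssim\|\partial_xa(t)+\sin\|_{L^\infty}\lesssim\veps\ell\lesssim\veps(1+t)e^{-t}.
\end{equation}
Undoing the scaling gives the first inequality in \eqref{a-rate}. The second holds because $\mu_*\ge\frac34\mu$ for small $\delta$ and $(1+s)e^{-s}\lesssim e^{-2s/3}$ for $s\ge0$.
\end{proof}

\begin{rmk}\label{rk:large}
Let $a_0\in C^3(\Omega)$ be any mean-free function whose maximum is attained at a single point $z_*\in(-\pi,\pi)$, with $\mu_*=-a_0''(z_*)>0$. After scaling to $\mu_*=1$, \eqref{taylor} holds with $\veps=1$ and with constants depending on $a_0$, since $|y|\le\pi+|z_*|<2\pi$. Steps 2--4 do not use smallness, and they apply with $\pi+|z_*|$ in place of $4$. Thus the solution is global and $\|a(t)-\mu_*\cos\|_{C^1}\le C(a_0)(1+t)e^{-\mu_*t}$.
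\end{rmk}

\section{Proof of the stability result for (IPM)}\label{S4}

\begin{proof}[Proof of Theorem \ref{Th-IPM}]
Equation \eqref{eq-b} has the same scaling symmetry as \eqref{eq-a}. We may therefore normalize $a_0:=b_0$ so that $\mu_*=1$, and keep the notation of Section \ref{S3}. In particular $M\asymp1$.

\medskip
\noindent\textbf{Step 1}. \emph{Change of variables}. Following \cite{CPT}, let $\nu(t)$ solve
\begin{equation}\label{nu}
\ddot\nu=I\nu,\qquad\nu(0)=1,\qquad\dot\nu(0)=0,
\end{equation}
so that $\nu\ge1$, and set $\tau=\int_0^t d\bar t/\nu$ and $b(\tau,x)=\nu(t)a(t,x)$. By \eqref{eq-a}, the left-hand side of \eqref{eq-b} equals $\dot\nu b$. Also $G=\int_0^tI\nu\,d\bar t=\dot\nu$. So $b$ is a $C^3$ solution of \eqref{eq-b} on $[0,\tau^*)$, where $\tau^*=\int_0^\infty dt/\nu$.

Conversely, given a $C^1$ solution of \eqref{eq-b} with datum $b_0$, put $\nu=\exp\int_0^\tau G$ and $t=\int_0^\tau\nu\,d\bar\tau$. Then $\dot\nu=G$, the function $b/\nu$ solves \eqref{eq-a}, and \eqref{nu} holds. Uniqueness thus follows from Lemma \ref{Le-formula}.

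\medskip
\noindent\textbf{Step 2}. \emph{Asymptotics}. Let $z_0$ be a zero of $a_0$. By Lemma \ref{Le-formula}, $w(\cdot,z_0)$ solves \eqref{nu}. Since $g(z_0)=M$, we get from \eqref{mass} that
\[
\nu=\frac k\lambda\Big(1+M\,\frac{\lambda^2-1}2\Big)=\frac{M\lambda}2\big(1+O(\ell)\big),\qquad\nu\asymp\lambda .
\]
By \eqref{time} and the monotonicity of $\ell$, the time $\tau^*$ is finite and
\[
\tau^*-\tau=\int_\lambda^\infty\frac{k^2}{\nu}\,\frac{d\bar\lambda}{\bar\lambda}=\frac2{M\lambda}\big(1+O(\ell)\big),\qquad\tau^*-\tau\asymp\frac1\lambda .
\]
Hence $\nu(\tau^*-\tau)=1+O(\ell)$. Combining this with \eqref{final},
\[
\Big\|b(\tau)-\frac{\cos}{\tau^*-\tau}\Big\|_{C^1}\lesssim\nu\,\|a(t)-\cos\|_{C^1}+\Big|\nu-\frac1{\tau^*-\tau}\Big|\lesssim\lambda\ell=1+\log\lambda .
\]
In particular $b$ blows up at $\tau^*$. In the original variables $1/\lambda\asymp\mu(\tau^*-\tau)$, which is bounded, and \eqref{b-rate} follows.
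\end{proof}

\end{document}
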